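\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Ordered specification and large deviations]{Ordered specification and the
large deviation principle for maps with one-dimensional center}
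\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the full level-2 large deviation principle, for Lebesgue measure and for
a class of weak Gibbs measures, for topologically exact partially hyperbolic maps
with one-dimensional center whose unstable discs become dense. The rate function
is given by entropy and positive Lyapunov exponents. No hyperbolicity is assumed
along the center, and for $C^\infty$ maps the critical points may be arbitrarily
degenerate. The result applies to Viana maps of large degree and to all
topologically exact $C^\infty$ maps of the interval or the circle. The proof uses
a form of specification in which expanding pieces of orbit are placed before
contracting ones.
\end{abstract}

\maketitle

\section{Introduction}

Large deviation theory measures how unlikely it is for time averages to take an
atypical value. For a continuous map $f$ of a compact metric space $M$, a
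reference measure $\nu$ and a continuous observable $\varphi$, one looks for the
exponential rate of
\[
\nu\Big\{z\in M:\frac1nS_n\varphi(z)>c\Big\},
\qquad S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j .
\]
A level-2 large deviation principle gives these rates for all observables at
once, by describing the distribution of the empirical measures
$\cE_n(z)=\frac1n\sum_{j<n}\de_{f^j(z)}$. For uniformly hyperbolic systems such a
principle is classical \cite{Ki90,You90}. It follows from a Gibbs estimate for
dynamical balls and the specification property.

Both ingredients may fail beyond uniform hyperbolicity. Ara\'ujo and Pac\'ifico
\cite{AP06} obtained upper bounds for non-uniformly expanding maps. Melbourne and
Nicol \cite{MN08} and Rey-Bellet and Young \cite{RY08} obtained exact rates for
H\"older observables near their mean, and Chung \cite{Chu11} treated certain
Markov towers. Varandas \cite[Theorem~2.2]{Va12} proved upper and lower bounds
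for non-uniformly expanding maps and weak Gibbs measures, but his two bounds do
not match. The upper one contains the tail of the first hyperbolic time, and is
trivial unless this tail is exponential. The lower one requires a specification
property, and only sees expanding measures with integrable first hyperbolic time.
He asked whether a full principle holds \cite[Question~3]{Va12}.

The strongest later results concern dimension one. Chung, Rivera-Letelier and
Takahasi \cite{CRT19} proved the full principle for Lebesgue measure and every
topologically exact interval map with H\"older derivative and non-flat critical
points. Chung and Takahasi \cite{CT22} allowed a flat critical point, for
$S$-unimodal maps, when it is non-recurrent and of polynomial or logarithmic
order. In higher dimension there are deviation estimates for partially hyperbolic
attractors \cite{CFV21,CYZ20}. For the maps of Viana \cite{Vi97}, Li \cite{Li26}
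has recently proved a level-2 upper bound with respect to equilibrium states of
potentials with small variation. We know of no full principle for Lebesgue measure
for Viana maps, or for any robust class of maps whose center direction both
expands and contracts.

In this paper we prove such a principle when the center is one-dimensional. The
tail term disappears, every invariant measure contributes to the lower bound, and
the two bounds coincide. We assume neither non-uniform expansion, nor slow
recurrence, nor non-flatness, nor the existence of an equilibrium state. In
dimension one this removes all conditions on the critical points from
\cite{CRT19,CT22}, for maps of class $C^\infty$.

There are two ideas. First, every orbit segment splits into a piece along which a
center curve grows to a fixed size, followed by a piece along which a center
curve of that size stays small. A piece of the first kind can be followed by any
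piece, and a piece of the second kind by any piece of the second kind. Empirical
measures do not depend on the order of the pieces, so this one-way specification
is enough. Second, gluing only needs an \emph{upper} bound for the derivative on
small center curves, rather than bounded distortion. For $C^\infty$ maps such a
bound holds whatever the critical set is.

Several tools are borrowed. The form of the rate function, and the use of
horseshoes for the upper bound, come from \cite{Chu11,CRT19}. Decompositions of
orbit segments are due to Climenhaga and Thompson \cite{CT16}, although here
neither piece is negligible. Our derivative bound adapts the interpolation
argument of Yomdin \cite{Yo87}, in coordinates of the kind used by Palis and
Yoccoz \cite{PY01}. The argument for Viana maps is a version of the blender of
Bonatti and D\'iaz \cite{BD96}.

Section~\ref{s.statements} states the results and Section~\ref{s.prelim} collects
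the geometric estimates. Ordered specification is proved in
Section~\ref{s.spec} and the deviation estimates in Section~\ref{s.dev}.
Applications and open questions occupy Sections~\ref{s.appl} and~\ref{s.persp}.

\section{Statement of results}\label{s.statements}

\subsection{Context}

Let $d\ge0$, let $N$ be the circle $\R/\mathbb Z$ or a compact interval, and put
$M=\T^d\times N$. Its universal cover $\tilde M=\R^d\times\tilde N$ carries the
norm $|(u,x)|=\max\{|u|,|x|\}$ and the projection $\pi(u,x)=u$. Maps, functions
and measures on $M$ are denoted by the same letters as their lifts. Let
$f=(G,H):M\to M$ be a $C^1$ map with critical set $\mathcal C=\{\det Df=0\}$. We
assume partial hyperbolicity in the following form.

\begin{itemize}
\item[(H1)] There are constants $a,a',L$ with $\la:=a-a'>L\ge1$ and
\[
\|(\partial_uG)^{-1}\|\le 1/a,\qquad \|\partial_xG\|\le a',\qquad
\|\partial_uH\|+|\partial_xH|\le L .
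\]
\end{itemize}
For $d=0$ this always holds, with $a=2L$ and $a'=0$. Put $\kappa=L/\la<1$. An
\emph{unstable disc of radius $r$} is the graph of a $\kappa$-Lipschitz function
from a closed ball of radius $r$ in $\R^d$ to $\tilde N$, or its projection to
$M$. The other hypotheses are:

\begin{itemize}
\item[(H2)] Either $f$ is $C^\infty$, or $\mathcal C=\emptyset$.
\item[(H3)] There is a compact set $\La$ such that every non-empty open set $U$
satisfies $f^n(U)=\La$ for all large $n$. The interior of $\La$ in $M$ contains
$\mathcal C$ and meets every forward orbit.
\item[(H4)] If $d\ge1$, then for every $\de>0$ and all large $n$, the image under
$f^n$ of every unstable disc of radius $\de$ is $\de$-dense in $\La$.
\end{itemize}
Topologically exact maps satisfy (H3) with $\La=M$. Condition (H4) is the
analogue for endomorphisms of minimality of the strong unstable foliation.

By Lemma~\ref{l.volume} below, there are a continuous \emph{center} vector field
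$(e(z),1)$ and a continuous function $\omega$ such that
\begin{equation}\label{e.center}
Df(z)\,(e(z),1)=\omega(z)\,(e(f(z)),1).
\end{equation}
Write $\omega_n=\prod_{j<n}\omega\circ f^j$. The center exponent
$\chi=\lim\frac1n\log|\omega_n|\in[-\infty,\log L]$ exists almost everywhere for
every invariant measure. Put $\chi^+=\max\{\chi,0\}$.

The reference measure is $\nu=\nu_0\times\Leb$. It is of one of two kinds, and
each comes with a continuous function $\psi$.
\begin{itemize}
\item[(M1)] $\nu_0$ is Lebesgue measure on $\T^d$, and $e^\psi$ is the absolute
value of the determinant of the map induced by $Df$ on the quotient of $TM$ by
the center direction. If $d=0$, then $\psi=0$.
\item[(M2)] $G$ depends only on $u$, and $\nu_0$ is a probability measure that is
conformal for the expanding map $G$, with an arbitrary continuous Jacobian
$e^{\psi}$.
\end{itemize}
In case (M2), $\nu_0$ is a weak Gibbs measure for the potential $-\psi$. In both
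cases $\nu_0$ has full support, and $\nu$ need not be invariant.

\subsection{The large deviation principle}

Let $\cM$ be the space of Borel probability measures on $M$, with the weak$^*$
topology. For $f$-invariant $\mu$ define
\[
F(\mu)=h_\mu(f)-\int\psi\,d\mu-\int\chi^+d\mu ,
\]
and let $F=-\infty$ on the rest of $\cM$. On invariant measures $F$ is affine and
bounded. In case (M1) it is the entropy minus the integrated sum of the positive
Lyapunov exponents. Set
\[
I(\mu)=-\inf_{\cU}\ \sup_{\cU}F,\qquad
P(\varphi)=\sup_{\mu\in\cM}\Big\{F(\mu)+\int\varphi\,d\mu\Big\},
\]
where $\cU$ runs over the neighborhoods of $\mu$. The function $I$ is convex and
lower semicontinuous.

\begin{theorem}\label{t.main}
Assume \emph{(H1)--(H4)}, and let $\nu$ be as in \emph{(M1)} or \emph{(M2)}. Then
for every open set $\cU\subset\cM$ and every closed set $\mathcal K\subset\cM$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\nu\{z:\cE_n(z)\in\cU\}&\ge-\inf_{\cU}I,\\
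\limsup_{n\to\infty}\frac1n\log\nu\{z:\cE_n(z)\in\mathcal K\}&\le-\inf_{\mathcal K}I .
\end{align*}
Moreover $\lim\frac1n\log\int e^{S_n\varphi}d\nu=P(\varphi)$ for every
$\varphi\in C(M)$.
\end{theorem}

For a single observable the regularization in the definition of $I$ is not
needed.

\begin{corollary}\label{c.level1}
Under the same hypotheses, let $\varphi\in C(M)$ and suppose that
$\int\varphi\,d\mu>c$ for some invariant probability measure $\mu$. Then
\[
\lim_{n\to\infty}\frac1n\log\nu\Big\{\frac1nS_n\varphi\ge c\Big\}
=\lim_{n\to\infty}\frac1n\log\nu\Big\{\frac1nS_n\varphi> c\Big\}
=\sup\Big\{F(\mu):\int\varphi\,d\mu\ge c\Big\}.
\]
\end{corollary}

\subsection{Viana maps}

Let $q(x)=a_0-x^2$ with $a_0\in(1,2)$. Suppose that $0$ is strictly preperiodic
and that $q$ is topologically exact on its core $N_0=[q^2(0),q(0)]$. Let
$N\subset(-2,2)$ be a compact interval whose interior contains $N_0$ and $q(N)$.
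On $\T\times N$ consider
\[
f_\al(\theta,x)=\big(b\theta,\ q(x)+\al\sin2\pi\theta\big).
\]

\begin{theorem}\label{t.viana}
There is $b_0=b_0(a_0)$ such that, for every integer $b\ge b_0$ and every
sufficiently small $\al>0$, all $C^\infty$ maps in a $C^3$ neighborhood of
$f_\al$ satisfy \emph{(H1)--(H4)}. Hence they satisfy the full large deviation
principle with respect to Lebesgue measure.
\end{theorem}

To compare with \cite[Theorem~2.2]{Va12}, take $\nu=\Leb$. Both bounds there use
the functional $h_\mu(f)-\int\log|\det Df|\,d\mu$. It equals $F(\mu)$ on
expanding measures, and is strictly larger when the center exponent is negative.
Corollary~\ref{c.level1} thus replaces the two bounds by one exact value.
Theorem~\ref{t.main} answers the first part of \cite[Question~3]{Va12}
affirmatively for our maps and measures, with no assumption on tails. Our setting
does not contain that of \cite{Va12}: we do not treat centers of higher
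dimension, nor the conformal measures of arbitrary H\"older potentials.

\section{Preliminary results}\label{s.prelim}

\subsection{Cones and volume}

By (H1) and Hadamard's theorem, each $G(\cdot,x)$ is a diffeomorphism of $\R^d$
that expands distances by at least $a$. Let $z=(u,x)$ and $z'=(u',x')$ be points
of $\tilde M$, with iterates $(u_k,x_k)$ and $(u_k',x_k')$. Then
\[
|x-x'|\le|u-u'|\quad\Longrightarrow\quad
|u_1-u_1'|\ge\la|u-u'|\ \text{ and }\ |x_1-x_1'|\le\kappa|u_1-u_1'| ,
\]
and the same holds for tangent vectors. This has three consequences.

\begin{itemize}
\item[(C1)] If $u_n=u_n'$, then $|u_k-u_k'|\le|x_k-x_k'|$ for $0\le k\le n$.
\item[(C2)] Call \emph{unstable graph} the graph of a $\kappa$-Lipschitz function
$\R^d\to\tilde N$. Every unstable disc extends to one. The map $f$ sends each
unstable graph onto an unstable graph (by invariance of domain), and expands
distances on it by at least $\la$. So the image of an unstable disc with center
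$p$ and radius $r$ contains one with center $f(p)$ and radius $\la r$.
\item[(C3)] Horizontal planes are unstable graphs. Hence $x$ and $v=\pi f^n(u,x)$
are global coordinates on $\tilde M$, as smooth as $f$. In these coordinates we
write $f^n(z)=(v,X_n(x,v))$. Each $X_n(x,\cdot)$ is $\kappa$-Lipschitz. The sets
$\{\pi f^n=v\}$ are graphs over $\tilde N$, which we call \emph{$n$-fibers}.
\end{itemize}

\begin{lemma}\label{l.volume}
There are continuous $e$ and $\omega$ satisfying \eqref{e.center}, with $|e|\le1$
and $|\omega|\le L$. Moreover, for every $n\ge0$:
\begin{itemize}
\item[(i)] $(1-\kappa)|\omega_n|\le|\partial_xX_n|\le(1+\kappa)|\omega_n|$;
\item[(ii)] for every $x$ and every Borel set $A\subset\R^d$, the integral
$\int_Ae^{S_n\psi(u,x)}d\nu_0(u)$ lies between $1-\kappa$ and $1+\kappa$ times
$\nu_0\big(\pi f^n(A\times\{x\})\big)$;
\item[(iii)] $\nu(f^n(A))\le\int_Ae^{S_n\psi}|\omega_n|\,d\nu$ for every compact
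$A\subset M$, with equality when $f^n$ is injective on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $D(\pi f^n)(z)$ is spanned by a vector $(e_n,1)$ whose first $n$
iterates lie in the cone $\{(p,q):|p|\le|q|\}$. A limit point $(e(z),1)$ has all
its iterates in this cone, so they grow at most like $L^n$. Non-zero horizontal
vectors grow at least like $\la^n$, so $e(z)$ is unique. Uniqueness gives
continuity and \eqref{e.center}.

Let $B_n=\partial_u(\pi f^n)(z)$. Then $Df^n(z)(p,0)=(B_np,s_nB_np)$ for a linear
form $s_n$ of norm at most $\kappa$. Identify the quotient by the center direction
with $\R^d$ through $(p,q)\mapsto p-qe$. The map induced by $Df^n(z)$ is then
$A_n=(\mathrm{Id}-e(f^nz)s_n)B_n$. Therefore
\[
\frac{|\det A_n|}{|\det B_n|}\in[1-\kappa,1+\kappa],\qquad
|\det Df^n|=|\det A_n|\,|\omega_n|=|\det B_n|\,|\partial_xX_n| .
\]
This gives (i). In case (M1) we have $|\det A_n|=e^{S_n\psi}$, and (ii) and (iii)
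follow by change of variables. In case (M2) we have $e=0$ and
$\omega=\partial_xH$, and they follow from conformality and Fubini's theorem.
\end{proof}

The formula for $A_n$ also shows that the $d$ exponents of the quotient are at
least $\log\la>0$. This justifies the description of $F$ in case (M1).

\subsection{Control of the derivative on small fibers}

The next lemma takes the place of bounded distortion. It is the only point where
(H2) is used.

\begin{lemma}\label{l.bernstein}
For every $\eta>0$ there are $\vep_0,C>0$ with the following property. Let
$\Gamma$ be the part of an $m$-fiber over a compact interval $J$, and suppose that
$\diam f^k(\Gamma)\le\vep_0$ for $0\le k\le m$. Then
$|J|\,|\omega_m|\le Ce^{\eta m}$ on $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.volume}(i) it suffices to bound $|J|\,|\partial_xX_m|$.

Suppose first that $\mathcal C=\emptyset$. Then $\log|\omega|$ is continuous, so
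for small $\vep_0$ we have
$\sup_\Gamma|\partial_xX_m|\le Ce^{\eta m}\inf_\Gamma|\partial_xX_m|$. Since
$|J|\inf_\Gamma|\partial_xX_m|\le\vep_0$, the lemma follows.

Now let $f$ be $C^\infty$, and take $\vep_0\le1$. Fix $\rho\in(L,\la)$ and an
integer $r\ge2$ with $\rho^{1/r}\le e^\eta$. Parametrize $\Gamma$ by $z_0(t)$,
$t\in[0,1]$, with affine $x$-coordinate, and put $z_k=f^k\circ z_0$. Let $A$ be
the least number such that, in the supremum norm,
\begin{equation}\label{e.A}
\|z_k^{(j)}\|\le\vep_0\,(A\rho^{k/r})^j\qquad(0\le k\le m,\ 1\le j\le r).
\end{equation}
We show that $A$ is bounded independently of $m$ and $\Gamma$. The case $j=1$,
$k=m$ then proves the lemma.

Fix $t$ and write $w_k=(p_k,q_k)=\rho^{-k}z_k^{(r)}(t)$. In Fa\`a di Bruno's
formula for $z_{k+1}^{(r)}$, every term other than $Df(z_k)z_k^{(r)}$ contains at
least two derivatives of $z_k$, and their orders add up to $r$. So by
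\eqref{e.A},
\[
|\rho\,w_{k+1}-Df(z_k)w_k|\le\beta:=C_1\vep_0^2A^r ,
\]
where $C_1$ depends only on $f$ and $r$. Put $W=\max_k|w_k|$. By (H1), for $k<m$,
\[
\rho|q_{k+1}|\le LW+\beta,\qquad a|p_k|\le(\rho+a')W+\beta .
\]
Also $q_0=0$ because the parametrization is affine in $x$, and $p_m=0$ because
$\Gamma$ lies in an $m$-fiber. Hence
$W\le\max\{L/\rho,(\rho+a')/a\}\,W+\beta$. The maximum is less than $1$, so
\[
\|z_k^{(r)}\|\le C_2\,\vep_0^2A^r\rho^k\qquad(0\le k\le m).
\]
Taylor's formula on intervals of length $s\le1$, and the equivalence of norms on
polynomials of degree less than $r$, give the Landau--Kolmogorov inequality
\[
\|z_k^{(j)}\|\le C_3\big(s^{-j}\vep_0+s^{r-j}\|z_k^{(r)}\|\big)\qquad(1\le j\le r).
\]
Here $C_3\ge1$ depends only on $r$. Let $K=4C_3$ and suppose that $A\ge K$. Taking
$s=K/(A\rho^{k/r})$, we get
\[
\|z_k^{(j)}\|\le\vep_0(A\rho^{k/r})^j\cdot C_3\big(K^{-j}+C_2\vep_0K^{r-j}\big).
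\]
If $\vep_0\le(4C_2C_3K^r)^{-1}$, the last factor is at most $1/2$. This
contradicts the minimality of $A$. Hence $A<K$.
\end{proof}

\subsection{Metric entropy}

We use the following standard consequence of the local entropy formula of Brin and
Katok \cite{BK83}.

\begin{proposition}\label{p.katok}
Let $\mu$ be ergodic with finite entropy, let $\mu(A)>0$ and let $\eta>0$. For all
small $\vep>0$ and all large $n$, the set $A$ contains an $(n,\vep)$-separated set
with at least $e^{n(h_\mu(f)-\eta)}$ points.
\end{proposition}

\section{Ordered specification}\label{s.spec}

By (H3) and compactness, there is an open set $V\supset\mathcal C$ with closure in
the interior of $\La$, such that every orbit enters $V$ within a bounded time.
Note also that $f(\La)=\La$.

Fix $\eta>0$ and a finite set $\Phi\subset C(M)$ containing $\psi$. Let $\vep>0$
be so small that:
\begin{itemize}
\item $7\vep\le\vep_0$, with $\vep_0$ as in Lemma~\ref{l.bernstein};
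\item each function in $\Phi$ varies by at most $\eta$ over distances at most
$14\vep$;
\item the closed $7\vep$-neighborhood of $V$ lies in $\La$;
\item $100\vep$ is less than $1$, the length of $N$ and the diameter of $\La$.
\end{itemize}
Put $\de=(1-\kappa)\vep/4$. By (H3), compactness and (H4), there is $\tau\ge1$
such that $f^\tau$ maps every ball of radius $\de$ onto $\La$, the conclusion of
(H4) holds for $\de/2$ at time $\tau$, and $\la^\tau\de/2\ge\vep$. From now on $C$
denotes positive constants that may depend on these choices, but not on the
lengths of orbit segments.

\subsection{Splitting of orbit segments}

\begin{definition}
A \emph{box of length $m\ge0$} is a set
\[
R=\{(u,x)\in\tilde M:\ x\in J,\ |\pi f^m(u,x)-v|\le2\vep\}
\]
such that $\diam f^k(R)\le7\vep$ for $0\le k\le m$. Here $J=J_R$ is a
non-degenerate compact interval. The \emph{center} $z_R$ is the point of
$\{\pi f^m=v\}$ over the midpoint of $J$. The \emph{weight} of $R$ is
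\[
w(R)=|J_R|\,e^{-S_m\psi(z_R)} .
\]
The box is \emph{growing} if $R\subset\La$ and $f^m(R)$ contains a ball
$\bar B(v',\de)\times[y-\de,y+\de]$. It is \emph{stable} if $|J_R|=\vep$ and
$z_R\in\La$.
\end{definition}

Deck transformations preserve these notions, and boxes project injectively to $M$.
Disjointness of boxes always refers to their projections. By
Lemma~\ref{l.bernstein}, every box of length $m$ satisfies
\begin{equation}\label{e.der}
|\omega_m|\le Ce^{\eta m}/|J_R|\quad\text{on }R .
\end{equation}
If $R$ is growing, then some $X_m(\cdot,v')$ maps $J_R$ over an interval of length
$2\de$. So Lemma~\ref{l.volume}(i) gives
\begin{equation}\label{e.height}
|J_R|\ge\de\big/\sup\nolimits_R|\omega_m|\ge\de L^{-m}.
\end{equation}

\begin{lemma}\label{l.split}
For every $z\in V$ and $n\ge0$ there are $m\in\{0,\dots,n\}$, a growing box
$R\ni z$ of length $m$, and a stable box $Q\ni f^m(z)$ of length $n-m$.
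\end{lemma}

\begin{proof}
Lift $z$ and let $v=\pi f^n(z)$. Consider arcs of the $n$-fiber $\{\pi f^n=v\}$
with one endpoint at $z$. By continuity, one of them, $\Gamma$, satisfies
\[
\max_{0\le k\le n}\diam f^k(\Gamma)=\vep .
\]
Let $m$ attain the maximum, and let $J$ be the interval under $\Gamma$. By (C1),
the $x$-coordinate on $f^m(\Gamma)$ ranges over an interval $J'=[y,y+\vep]$.

Define $R$ by the conditions $x\in J$ and $|\pi f^m-\pi f^m(z)|\le2\vep$. Compare
a point of $R$ with the point of $\Gamma$ that has the same $x$. Their values of
$\pi f^m$ differ by at most $3\vep$. By (C2), their orbits are $3\vep$-close up to
time $m$. So $R$ is a box, and $R\subset\La$ because $z\in R\cap V$.

Let $x_1,x_2\in J$ correspond to points $(v_1,y)$ and $(v_2,y+\vep)$ of
$f^m(\Gamma)$. Then $|v_1-v_2|\le\vep$. If $|v'-v_1|\le\de$, then
$|v'-\pi f^m(z)|\le2\vep$, and (C3) gives
\[
X_m(x_1,v')\le y+\de,\qquad X_m(x_2,v')\ge y+\vep-\kappa\vep-\de=y+3\de .
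\]
By the intermediate value theorem, $f^m(R)$ contains
$\bar B(v_1,\de)\times[y+\de,y+3\de]$. Thus $R$ is growing.

The connected set $f^m(\Gamma)$ lies in the $(n-m)$-fiber $\{\pi f^{n-m}=v\}$, so
it is the whole part of that fiber over $J'$. Define $Q$ by $x\in J'$ and
$|\pi f^{n-m}-v|\le2\vep$. By (C2), its first $n-m$ iterates stay within $2\vep$
of those of $f^m(\Gamma)$, so $Q$ is a box. Its center lies in
$f^m(\Gamma)\subset f^m(R)\subset\La$. Thus $Q$ is stable.
\end{proof}

\subsection{Gluing of boxes}

\begin{lemma}\label{l.cross}
Let $d\ge1$, let $D$ be an unstable disc of radius $\de$, and let $Q$ be a stable
box of length $\ell$. Then $D\cap f^{-\tau}(Q)$ contains a set that $f^{\tau+\ell}$
maps onto an unstable disc of radius $\de$.
\end{lemma}

\begin{proof}
Apply (H4) to the concentric disc of radius $\de/2$, and use (C2). For a suitable
lift of $Q$, the set $f^\tau(D)$ contains an unstable disc $D'$ of radius $\vep$
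whose center $p$ satisfies $|p-z_Q|\le\de/2$. Extend $D'$ to an unstable graph,
and let $z(v')$ be the point of this graph with $\pi f^\ell=v'$. Put
$v=\pi f^\ell(z_Q)$.

By (C1), the distance $t=|z(v)-z_Q|$ is the difference of the $x$-coordinates. The
graph is $\kappa$-Lipschitz, so $t\le\de/2+\kappa(t+\de/2)$. Hence $t\le\vep/4$.
For $|v'-v|\le\de$, (C2) now gives $|z(v')-z_Q|\le\vep/4+\de\le\vep/2$. So these
points $z(v')$ lie in $D'\cap Q$. Their images under $f^\ell$ form an unstable
disc of radius $\de$.
\end{proof}

\begin{proposition}[Ordered specification]\label{p.glue}
Let $R_1,\dots,R_p$ be growing boxes, with $p\ge1$, and let $R_{p+1},\dots,R_q$ be
stable boxes. If $d=0$, assume that $q=p$. Let $m_i$ be the length of $R_i$, and
put $t_i=\sum_{j<i}(m_j+\tau)$. Then
\[
\nu\{z\in M: f^{t_i}(z)\in R_i\text{ for }1\le i\le q\}
\ge\prod_{i=1}^qC^{-1}e^{-2\eta m_i}\,w(R_i).
\]
\end{proposition}

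\begin{proof}
Let $B\subset f^{m_p}(R_p)$ be a ball as in the definition of a growing box. Put
\[
Y=\{z\in B: f^{t_i-t_p-m_p}(z)\in R_i\text{ for } p<i\le q\},\qquad
T=\sum_{i>p}(\tau+m_i).
\]
The ball $B$ is a union of horizontal discs of radius $\de$. Apply
Lemma~\ref{l.cross} successively to $R_{p+1},\dots,R_q$. It shows that $\pi f^T$
maps the intersection of $Y$ with each of these discs over a ball of radius $\de$.
Such balls have $\nu_0$-measure bounded below. By Lemma~\ref{l.volume}(ii) and
Fubini's theorem,
\[
\nu(Y)\ge C^{-1}\exp\big(-\max_YS_T\psi\big)
\ge C^{-1}\prod_{i>p}C^{-1}e^{-\eta m_i}w(R_i).
\]

Next let $R$ be a growing box of length $m$, and let $j\in\{0,\tau\}$. By
\eqref{e.der}, the Jacobian $e^{S_{m+j}\psi}|\omega_{m+j}|$ is at most
$Ce^{2\eta m}/w(R)$ on $R$. So Lemma~\ref{l.volume}(iii) gives, for every compact
$Y'\subset f^{m+j}(R)$,
\[
\nu\big(R\cap f^{-m-j}(Y')\big)\ge C^{-1}e^{-2\eta m}\,w(R)\,\nu(Y').
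\]
Use this first with $R=R_p$, $j=0$ and $Y'=Y$. Then use it with
$R_{p-1},\dots,R_1$ and $j=\tau$, each time taking for $Y'$ the set just obtained.
This is allowed because $R_{i+1}\subset\La=f^{m_i+\tau}(R_i)$ for $i<p$.
\end{proof}

When $d=0$, stable boxes play no role. Indeed, such a box is an interval of length
$\vep$, which $f^\tau$ maps onto $\La$. Therefore
\begin{equation}\label{e.d0}
\text{if $d=0$, stable boxes have length $<\tau$, and at most $C$ are pairwise disjoint.}
\end{equation}

\section{Deviation estimates}\label{s.dev}

\subsection{Upper bound}

Fix $\varphi\in C(M)$ and $\eta>0$. We use Section~\ref{s.spec} with
$\Phi=\{\varphi,\psi\}$.

\begin{lemma}\label{l.horseshoe}
Let $\cR$ be a finite family of pairwise disjoint boxes of length $m$, which are
either all growing or all stable. Then
\[
Z(\cR):=\sum_{R\in\cR}w(R)\,e^{S_m\varphi(z_R)}\le Ce^{m(P(\varphi)+3\eta)} .
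\]
\end{lemma}

\begin{proof}
For stable boxes with $d=0$ this follows from \eqref{e.d0}. In the other cases,
assume $\cR\ne\emptyset$ and put $T=m+\tau$. Let $\Omega$ be the compact set of
points whose $f^T$-orbit stays in the union of the boxes of $\cR$. By
Proposition~\ref{p.glue}, every finite word in $\cR$ is an itinerary under $f^T$.
For stable boxes, apply the proposition with one growing box in front, which
exists by Lemma~\ref{l.split}. By compactness and disjointness, the itinerary map
is a continuous factor map from $(\Omega,f^T)$ onto the full shift on $\cR$.

Lift the Bernoulli measure with weights $p_R=w(R)e^{S_m\varphi(z_R)}/Z(\cR)$ to an
ergodic $f^T$-invariant measure $\hat\mu$ on $\Omega$. The measure
$\mu=\frac1T\sum_{j<T}f^j_*\hat\mu$ is ergodic for $f$, and
\begin{align*}
Th_\mu(f)&\ge-\sum p_R\log p_R,\\
T\int(\varphi-\psi)\,d\mu&\ge\sum p_R\,S_m(\varphi-\psi)(z_R)-2\eta m-C,\\
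T\int\chi\,d\mu=\int\log|\omega_T|\,d\hat\mu&\le-\sum p_R\log|J_R|+\eta m+C .
\end{align*}
The last line uses \eqref{e.der}. Its right side is positive and $\mu$ is ergodic,
so it also bounds $T\int\chi^+d\mu$. Combining the three lines,
\[
TP(\varphi)\ge T\Big(F(\mu)+\int\varphi\,d\mu\Big)\ge\log Z(\cR)-3\eta m-C .\qedhere
\]
\end{proof}

\begin{proposition}\label{p.upper}
$\displaystyle\limsup_{n\to\infty}\frac1n\log\int e^{S_n\varphi}d\nu\le P(\varphi)$.
\end{proposition}

\begin{proof}
On the compact set $M\setminus V$, the map $f$ is locally injective and its
Jacobian is bounded below. Hence $f_*(\nu|_{M\setminus V})\le C\nu$. Every orbit
enters $V$ within a bounded time, so decomposing by the first entry time gives
\[
\int e^{S_n\varphi}d\nu\le C\int_Ve^{S_n\varphi}d\nu .
\]

For each $m$, select growing boxes of length $m$ one after another. Each is taken
disjoint from the previous ones, with $|J_R|$ at least half the supremum over the
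boxes still available. By \eqref{e.height} and Lemma~\ref{l.volume}(ii), these
boxes have measure bounded below in terms of $m$, so the process stops. It yields
a finite disjoint family $\cR_m$ such that every growing box $R'$ of length $m$
meets some $R\in\cR_m$ with $|J_{R'}|\le2|J_R|$. Similarly, let $\cQ_\ell$ be a
maximal disjoint family of stable boxes of length $\ell$. Fix a lift of each box
in $\cR_m$.

Let $z\in V$, split its orbit by Lemma~\ref{l.split}, and put $\ell=n-m$. Then
there are $R\in\cR_m$ and $Q\in\cQ_\ell$, and lifts of $z$ and $Q$, such that:
\begin{itemize}
\item the $x$-coordinate of $z$ lies in $5J_R$, the interval concentric with $J_R$
and five times as long;
\item $|f^j(z)-f^j(z_R)|\le14\vep$ for $0\le j\le m$;
\item $|f^{m+j}(z)-f^j(z_Q)|\le14\vep$ for $0\le j\le\ell$.
\end{itemize}
The lift of $Q$ is determined by $R$, since $|z_Q-f^m(z_R)|\le28\vep<1/2$. Let
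$A(R,Q)$ be the set of all points satisfying these three conditions. Its image
under $\pi f^n$ lies in a ball of radius $14\vep$. So Lemma~\ref{l.volume}(ii)
gives $\int_{A(R,Q)}e^{S_n\psi}d\nu\le C|J_R|$. On $A(R,Q)$ we also have
\[
S_n(\varphi-\psi)\le S_m(\varphi-\psi)(z_R)+S_\ell(\varphi-\psi)(z_Q)+2\eta n .
\]
Sum over $m$, $R$ and $Q$, and apply Lemma~\ref{l.horseshoe}:
\[
\int_Ve^{S_n\varphi}d\nu\le Ce^{2\eta n}\sum_{m=0}^nZ(\cR_m)Z(\cQ_{n-m})
\le C(n+1)\,e^{n(P(\varphi)+5\eta)} .
\]
Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Lower bound over all invariant measures}

\begin{proposition}\label{p.lower}
If $\cU\subset\cM$ is open and $\mu\in\cU$ is invariant, then
\[
\liminf_{n\to\infty}\frac1n\log\nu\{z:\cE_n(z)\in\cU\}\ge F(\mu).
\]
\end{proposition}

\begin{proof}
The value $F(\mu)$ is the average of $F$ over the ergodic components of $\mu$. By
the law of large numbers, $\mu$ and $F(\mu)$ are simultaneously approximated by
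averages of finitely many components. So we may assume that
$\mu=\frac1s\sum_{i=1}^s\mu_i$ with each $\mu_i$ ergodic. Write
$\chi_i^+=\int\chi^+d\mu_i$.

Choose a finite set $\Phi\subset C(M)$ and an arbitrarily small $\eta>0$ with the
following property: $\cU$ contains every measure whose integrals over the
functions in $\Phi$ are $6\eta$-close to those of $\mu$. By monotone convergence
there is $\sigma>0$ such that $\xi=\log\max\{|\omega|,\sigma\}$ satisfies
$\int\xi\,d\mu_i\le\chi_i^++\eta$ for all $i$. Add $\xi$ and $\psi$ to $\Phi$.

Every orbit enters $V$, so $\mu_i(V)>0$. We use Birkhoff's theorem and
Proposition~\ref{p.katok}, and take $\vep$ small enough for Section~\ref{s.spec}
as well. For all large $n$ we obtain $(n,21\vep)$-separated sets $E_i\subset V$,
with $\#E_i\ge e^{n(h_{\mu_i}(f)-\eta)}$, such that
\[
\Big|S_k\varphi(z)-k\int\varphi\,d\mu_i\Big|\le\eta n
\qquad(z\in E_i,\ \varphi\in\Phi,\ 0\le k\le n).
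\]

Lemma~\ref{l.split} associates boxes $R_z$ and $Q_z$ to each $z\in E_i$. Keep a
proportion at least $1/(n+1)$ of $E_i$ on which the length of $R_z$ is a constant
$m_i$, and put $\ell_i=n-m_i$. For $\varphi\in\Phi$,
\begin{equation}\label{e.birk}
\Big|S_{m_i}\varphi-m_i\!\int\!\varphi\,d\mu_i\Big|\le2\eta n\ \text{ on }R_z,\qquad
\Big|S_{\ell_i}\varphi-\ell_i\!\int\!\varphi\,d\mu_i\Big|\le3\eta n\ \text{ on }Q_z .
\end{equation}
Let $\cR_i$ and $\cQ_i$ be maximal disjoint subfamilies of the remaining boxes
$R_z$ and $Q_z$. Assign to $z$ a pair $(R,Q)\in\cR_i\times\cQ_i$ such that $R$
meets $R_z$ and $Q$ meets $Q_z$. Two points with the same pair stay $21\vep$-close
up to time $n$, so they coincide. Hence $\#\cR_i\cdot\#\cQ_i\ge\#E_i/(n+1)$.

By \eqref{e.height} and \eqref{e.birk} for $\xi$, every $R\in\cR_i$ has
$|J_R|\ge\de e^{-n(\chi_i^++3\eta)}$. Using \eqref{e.birk} for $\psi$ too, we get
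\begin{equation}\label{e.mass}
\sum_{R\in\cR_i}w(R)\sum_{Q\in\cQ_i}w(Q)\ge\frac{\de\vep}{n+1}\,e^{n(F(\mu_i)-9\eta)} .
\end{equation}

Now choose $R_i\in\cR_i$ and $Q_i\in\cQ_i$ for each $i$, and glue them in the
order
\[
R_1,\dots,R_s,\ Q_1,\dots,Q_s .
\]
Different choices give disjoint sets. By Proposition~\ref{p.glue} and
\eqref{e.mass}, their union $A_n$ satisfies
\[
\nu(A_n)\ge C^{-1}(n+1)^{-s}\,e^{sn(F(\mu)-11\eta)} .
\]
If $d=0$ we omit the boxes $Q_i$. By \eqref{e.d0}, this only changes the
constants.

Let $n'$ be large and $n=\lfloor n'/s\rfloor$. The gaps between the boxes have
bounded total length. So \eqref{e.birk} gives
$|S_{n'}\varphi-n'\int\varphi\,d\mu|\le5\eta n'+C$ on $A_n$, for every
$\varphi\in\Phi$. Hence $\cE_{n'}\in\cU$ on $A_n$, and the lower limit is at least
$F(\mu)-11\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.level1}}

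For open $\cU$ we have $\sup_\cU F=-\inf_\cU I$. So Proposition~\ref{p.lower} is
the lower bound in the theorem. Applying it to the open sets
$\{\mu':\int\varphi\,d\mu'>t\}$ gives
$\liminf\frac1n\log\int e^{S_n\varphi}d\nu\ge P(\varphi)$. Together with
Proposition~\ref{p.upper}, this proves the last assertion.

The function $I$ is convex and lower semicontinuous, and its Legendre transform is
$P$. By the duality lemma \cite[Lemma~4.5.8]{DZ98},
\[
I(\mu)=\sup_{\varphi\in C(M)}\Big\{\int\varphi\,d\mu-P(\varphi)\Big\}.
\]
Let $\mathcal K$ be closed and $t<\inf_{\mathcal K}I$. By compactness,
$\mathcal K$ is covered by finitely many sets
$\{\mu:\int\varphi\,d\mu>P(\varphi)+t\}$. By Chebyshev's inequality and
Proposition~\ref{p.upper}, each of them has upper exponential rate at most $-t$.
This is the upper bound.

For the corollary, let $\Psi(t)=\sup\{F(\mu):\int\varphi\,d\mu\ge t\}$. This
function is concave and finite near $c$, hence continuous at $c$. By the theorem,
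the upper limits are at most $\Psi(t)$ for every $t<c$, and the lower limits are
at least $\Psi(t)$ for every $t>c$. \qed

\section{Some applications}\label{s.appl}

\subsection{One-dimensional examples}

\begin{example}
Let $f$ be a topologically exact $C^\infty$ map of an interval or of the circle.
Then (H1)--(H4) hold with $d=0$. So Lebesgue measure satisfies the full large
deviation principle, with $F(\mu)=h_\mu(f)-\int\chi^+d\mu$. The critical points
may be flat, recurrent, and infinite in number. Such maps are not covered by
\cite{CRT19,CT22}, which in turn allow lower smoothness.
\end{example}

\subsection{Higher dimensional examples}

We begin with a criterion for (H4).

\begin{lemma}\label{l.criterion}
Let $d=1$ and assume \emph{(H1)} and \emph{(H3)}, with $\kappa\le1/2$. Suppose
that there are $k\ge1$ and a compact interval $J_0$, with $0<|J_0|\le1/8$ and
$5J_0\subset\tilde N$, such that:
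\begin{itemize}
\item[(a)] every point of $\T\times J_0$ is the projection of a point
$(v,X_k(x,v))$, where $x\in J_0$ and $|\partial_xX_k(\cdot,v)|\le1/4$ on $5J_0$;
\item[(b)] for every $\de>0$ and all large $n$, the image under $f^n$ of every
unstable disc of radius $\de$ contains an unstable disc of radius $1$ lying in
$\T\times J_0$.
\end{itemize}
Then \emph{(H4)} holds.
\end{lemma}

\begin{proof}
Let $D\subset\T\times J_0$ be an unstable disc of radius $1$. We claim that for
every $j\ge0$ and every $(\theta,y)\in\T\times J_0$, the set $f^{jk}(D)$ contains
an unstable disc of radius $1/2$ centered at some $(\theta,y')$ with
$|y'-y|\le2^{-j}|J_0|$. This is clear for $j=0$.

Assume the claim for $j$, and put $r=2^{-j}|J_0|$. Write $(\theta,y)=f^k(z')$ with
$z'\in\T\times J_0$ and $v=\pi f^k(z')$ as in (a). Let $D'\subset f^{jk}(D)$ be
the disc given by the claim for $z'$. An unstable graph extending $D'$ meets the
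$k$-fiber of $z'$ at a point $z''$. By (C1), $|z''-z'|\le r+\kappa|z''-z'|$, so
$|z''-z'|\le2r\le1/4$. Thus $z''$ has its $x$-coordinate in $5J_0$, and is the
center of a subdisc of $D'$ of radius $1/4$. By (a), $f^k(z'')=(\theta,y')$ with
$|y'-y|\le r/2$. Since $\la\ge2$, (C2) gives the claim for $j+1$.

By (b) and the claim, iterates of unstable discs become uniformly dense in
$\T\times J_0$. By (H3), a fixed iterate of $f$ maps this annulus onto $\La$.
Since that iterate is Lipschitz, (H4) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.viana}]
Let $b\ge50$. Conditions (H1) and (H2) hold near $f_\al$, with $L=5$ and
$\kappa\le1/2$.

\smallskip\noindent\emph{Step 1: condition \emph{(H3)}.}
Alves and Viana \cite[Theorem~C]{AV02} proved that, for small $\al$ and every $f$
in a $C^3$ neighborhood of $f_\al$, each non-empty open set has an iterate equal
to $\La=\bigcap_nf^n(\T\times N)$. It remains to check the conditions on the
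interior of $\La$.

Every $q$-orbit in $N$ enters $N_0$ within a bounded time. It then meets the
interior of $N_0$, because $0$ is not periodic and $a_0<2$. By compactness, there
is an open interval $J_*\ni0$, with closure in the interior of $N_0$, that all
these orbits enter within a bounded time. By exactness, $q^t(J_*)=N_0$ for some
$t\ge1$.

Put $W=\T\times J_*$. If $\al$ is small and $f$ is close to $f_\al$, then $W$
contains $\mathcal C$ and meets every $f$-orbit. Moreover $X_t(\cdot,v)$ is
uniformly close to $q^t$, so $f^t(W)\supset W$. Hence $W\subset\La$, and (H3)
holds.

\smallskip\noindent\emph{Step 2: following pseudo-orbits.}
Put $\sigma=10\al/b$. Call an unstable disc \emph{flat} if it has radius $1$ and
Lipschitz constant at most $\sigma$. Under $f_\al$, a Lipschitz constant $s$
becomes at most $(2\pi\al+4s)/b$. The fixed point of this affine contraction is
less than $\sigma$. So for $f$ close to $f_\al$, the bound $\sigma$ is preserved,
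and every unstable disc of radius $\de$ has an iterate containing a flat disc,
within a time depending only on $\de$. We claim:
\begin{itemize}
\item[$(*)$] if $D$ is a flat disc centered at height $y$, and $|y'-q(y)|\le\al/2$,
then $f(D)$ contains a flat disc centered at height $y'$.
\end{itemize}
Indeed, on the central half of $D$ we have $|q(x)-q(y)|\le2\sigma<\al/2$, while
$\sin2\pi\theta$ takes both values $\pm1$. So, for $f$ close to $f_\al$, the
function $H$ takes the value $y'$ there. Now apply (C2).

By exactness of $q$, every $y\in N$ is joined to $0$ by $\al/2$-pseudo-orbits of
every large length, uniformly in $y$. So $(*)$ gives condition (b) of
Lemma~\ref{l.criterion} for $J_0=[-c\al,c\al]$, provided that $c\al\ge\sigma$. The
constant $c$ is chosen in Step~4.

\smallskip\noindent\emph{Step 3: an orbit of $q$.}
There is $C_0=C_0(a_0)\ge1$ such that, for each small $\al$, some $q$-orbit
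$y_1,\dots,y_{k-1}$ satisfies $q(y_{k-1})=0$ and
\begin{gather*}
|y_1-a_0|\le\al/4,\qquad k\le C_0\log(1/\al),\qquad |y_j|\ge1/C_0\quad(1\le j<k),\\
|(q^{j})'(y_1)|\le C_0/\al\quad(0\le j<k),\qquad |(q^{k-1})'(y_1)|\ge1/(C_0\al).
\end{gather*}
To see this, let $p=q^l(a_0)$ be periodic. It is repelling, with some multiplier
$\gamma$, and $q^l$ is a local diffeomorphism at $a_0$. By exactness, there is a
preimage $y_*$ of $0$ in a small linearization neighborhood of $p$. Pull $y_*$
back $i$ times around the cycle of $p$, and then by the local inverse of $q^l$ at
$a_0$. This gives a point $y_1$ whose orbit stays a fixed distance away from $0$
until it lands on $0$. Its distance to $a_0$ is comparable to $|\gamma|^{-i}$. The
derivatives along its orbit are at most a constant times $|\gamma|^i$, and the
last one is comparable to $|\gamma|^i$. Take the least $i$ for which
$|y_1-a_0|\le\al/4$.

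\smallskip\noindent\emph{Step 4: condition \emph{(a)}.}
Let $c=1/(100C_0)$ and $b>160\,C_0/c^2$. Then $\sigma\le c\al$. Consider first
$f=f_\al$, and let $(\theta,y)\in\T\times J_0$. With $y_0=c\al/2$ and $y_k=y$, the
sequence $y_0,y_1,\dots,y_k$ is an $\al/2$-pseudo-orbit. Apply $(*)$ $k$ times,
starting from a horizontal disc at height $y_0$. We obtain $v\equiv\theta\pmod1$
such that the orbit of the point with coordinates $(y_0,v)$ has height within
$\sigma$ of $y_j$ at each time $j\le k$. In particular
$|X_k(y_0,v)-y|\le\sigma$.

For $x\in5J_0$, let $x_j(x)$ be the height at time $j$ of the point with
coordinates $(x,v)$. Since $f_\al$ is a skew product,
\[
|\partial_xx_j|=2|x|\prod_{i=1}^{j-1}|2x_i| .
\]
Suppose that $|x_i-y_i|\le\sqrt\al$ on $5J_0$ for $1\le i<j$. By Step~3, for small
$\al$ the product is within a factor $2$ of $|(q^{j-1})'(y_1)|$. Then
$|\partial_xx_j|\le20cC_0=1/5$, and so $|x_j-y_j|\le\sigma+2c\al\le\sqrt\al$. By
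induction this holds for all $j\le k$. Therefore
\[
\frac{|x|}{C_0\al}\le|\partial_xX_k(x,v)|\le\frac15\qquad(x\in5J_0).
\]
So $X_k(\cdot,v)$ is monotone on $[c\al/4,3c\al/4]$. Its values at the two
endpoints lie on opposite sides of $X_k(y_0,v)$, at distance at least
$c^2\al/(16C_0)>\sigma$ from it. Thus $y$ lies strictly between two values of
$X_k(\cdot,v)$ on $J_0$.

This property and the bound $|\partial_xX_k|<1/4$ on $5J_0$ persist under small
changes of $(\theta,y)$ and small $C^1$ perturbations of $f$. By compactness of
$\T\times J_0$, condition (a) holds in a neighborhood of $f_\al$.
Lemma~\ref{l.criterion} now gives (H4).
\end{proof}

Condition (a) produces a compact $f^k$-invariant set on which $|\omega_k|\le1/2$.
So these Viana maps do have invariant measures with negative center exponent,
which the lower bound of \cite{Va12} does not see.

\begin{example}[Local diffeomorphisms with saddles]
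Let $q$ be a $C^1$ covering map of the circle, with a fixed point at which
$|q'|<1/5$. Put $f_0(\theta,x)=(b\theta,q(x)+\theta)$ on $\T^2$. For large $b$,
every map that is $C^1$-close to $f_0$ satisfies (H1)--(H4).

Conditions (H1) and (H2) are clear. Define flat discs as above, with $\sigma=2/b$.
As in Step~2, every unstable disc has an iterate containing a flat disc, and the
image of a flat disc contains flat discs centered at every height. This gives (b)
for a short interval $J_0$ around the fixed point. For $f_0$ we have
$X_1(x,v)=q(x)+v/b$. So (a) holds robustly, with $k=1$, once $|q(J_0)|>1/b$.

For (H3), take a compact interval $J_1$ on which $|q'|>1$. For large $b$ the map
is uniformly expanding on $\T\times J_1$. Using flat discs, every open set
contains a point whose orbit eventually stays within $\sigma$ of the middle circle
of this annulus. So some iterate of the open set contains a ball of radius
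$|J_1|/4$. By the formula for $X_1$, the image of such a ball contains an annulus
whose height is bounded below independently of $b$. By the same formula, the image
of that annulus is $\T^2$.
\end{example}

\section{Some future perspectives}\label{s.persp}

The degree $b$ in Theorem~\ref{t.viana} is taken large only in order to verify
(H4), while Viana's construction requires just $b\ge16$.

\medskip\noindent{\bf Question 1.} \emph{Does every Viana map whose quadratic map
is exact on its core satisfy \emph{(H4)}?}\medskip

Our reference measures are Lebesgue along the center, and this is what makes the
weight of a stable box computable. For the conformal measure of a general H\"older
potential, that weight would involve the measure of an exponentially thin
neighborhood of an unstable disc, which we cannot estimate. When the center has
higher dimension, the splitting in Lemma~\ref{l.split} also has no evident
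analogue. The following part of \cite[Question~3]{Va12} therefore remains open.

\medskip\noindent{\bf Question 2.} \emph{Does the full principle hold for general
conformal measures, or for centers of higher dimension, in the presence of
measures with negative exponents?}\medskip

Finally, Theorem~\ref{t.main} does not locate the zeros of $I$. If the absolutely
continuous invariant measure of a Viana map is the only zero, then deviations from
its averages are exponentially rare for every continuous observable.

\medskip\noindent{\bf Question 3.} \emph{For the maps of Theorem~\ref{t.viana},
does $I$ vanish only at the absolutely continuous invariant measure?}

\end{document}
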